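\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\num}{\mathit{NUM}}
\newcommand{\nat}{\mathit{NAT}}
\newcommand{\sat}{\models}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\lsin}{M_{\mathit{SIN}}}
\newcommand{\lid}{M_{\mathit{ID}}}
\DeclareMathOperator{\artanh}{artanh}

\title{Hyperbolic Program Distances\\ {\Large Full Abstraction without Linear Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
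Context distance trivialises when programs can copy their arguments. For
this reason, differences between higher-order programs are usually taken to
be higher-order functions themselves. We show that one real number suffices
at every type, provided that primitives are analytic and that contexts
respect given complex ranges for their inputs and outputs. In a
$\lambda$-calculus with conditionals and full recursion, the resulting
context distance is a non-trivial metric. Every program that respects ranges
is non-expansive in all of its arguments jointly, however often it uses them.
Our main result is a full abstraction theorem: the context distance between
two programs equals the least hyperbolic length needed to interpolate between
them by a one-parameter program. On programs that respect their ranges with a
margin, this is the only compositional metric, it determines what contexts
can do with the pair, and it is computable. Analyticity is necessary: one
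continuous non-analytic primitive makes the distance trivial.
\end{abstract}

\section{Introduction}

A common way of speeding up a program is to replace one of its components by
a cheaper one that behaves almost identically~\cite{Mittal}. To justify such a
step, one needs a distance between components which predicts the effect on
the whole program. The obvious candidate is \emph{context distance}, the
largest discrepancy that any context can observe. In a higher-order language
it is of little use, because a context can call the component many times and
magnify a discrepancy at will~\cite{CD17}.

There are two established remedies. One is to count uses by linear or graded
types~\cite{RP,DHP23}. The other is to give up numbers. Following Westbrook
and Chaudhuri~\cite{WC}, Dal Lago, Gavazzo and Yoshimizu~\cite{DGY} introduced
\emph{differential logical relations}, where the difference between two
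functions is a function from inputs and input errors to output errors. Their
motivating example is the pair
\[
\lsin=\lambda x.\sin(x),\qquad\qquad \lid=\lambda x.x,
\]
which are close near $0$ and far apart elsewhere. To bound the effect of
exchanging the two, one computes their difference and passes it to a
\emph{self-difference} of the context, which is a functional of higher order
still. The approach extends to recursion and effects~\cite{DG21,DG22}, and it
has led to several generalisations of metric spaces~\cite{GP,Pistone,DHP26}.

Two questions have stayed open. The first is posed in~\cite{DGY}: can
differences be abstracted into objects simpler than the programs they
compare? The second is whether there is a \emph{canonical} compositional
distance, playing the role that context equivalence plays among equivalences.
Dal Lago, Hoshino and Pistone~\cite{DHP26} recently showed that differential
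prelogical relations need not have a coarsest member, which they read as the
absence of a contextual metric.

We answer both questions positively for languages with analytic primitives.
We put no limit on how often a context uses its argument, and we ask for no
sensitivity analysis. We only require the context to satisfy a \emph{range
type}, such as: ``given any function that maps the disc of radius $r$ into the
disc of radius $2r$, it returns a value of modulus less than $R$''. It is
essential that the discs lie in the complex plane, even when the programs are
real. The reason is the Schwarz--Pick lemma: a holomorphic map between discs
never increases \emph{hyperbolic} distances, however it is computed. We show
that this principle lifts to all types, and that nothing is lost in lifting
it.

Our results, for the context distance $c_\sigma$ at a range type $\sigma$, are
the following.
\begin{itemize}
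\item A \emph{metric context lemma} (Theorem~\ref{thm:context}). If $a_\sigma$
  is the largest distance obtained by just applying the two programs to common
  arguments, then $a_\sigma\le c_\sigma\le e^{2a_\sigma}-1$. So copying can
  amplify a small discrepancy by a factor of about $2$ at most, whatever the
  type. The factor $2$ is optimal.
\item \emph{Full abstraction} (Theorem~\ref{thm:fa}). The distance $c_\sigma$,
  a supremum over contexts, equals an infimum over programs which interpolate
  between the two given ones. It follows that
  \[
  c(MV,NW)\le\max\{c(M,N),\,c(V,W)\}
  \]
  at all range types. We obtain a cartesian closed category of ordinary metric
  spaces and non-expansive maps.
\item For programs that satisfy their range type with a margin, $c_\sigma$ is
  the \emph{only} compositional distance (Theorem~\ref{thm:unique}). It
  determines, up to ties, which pairs a context can turn a given pair into
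  (Theorem~\ref{thm:convert}), and it is \emph{computable}
  (Theorem~\ref{thm:compute}).
\item The restriction on primitives is \emph{necessary}. Adding any continuous
  primitive that is not holomorphic puts all inequivalent programs at infinite
  distance (Theorem~\ref{thm:necessary}).
\end{itemize}

The closest earlier use of analyticity is due to Ehrhard~\cite{Ehrhard}. He
bounds a tamed context distance for probabilistic PCF from above, using the
fact that programs denote power series. Analytic maps between unit balls also
appear in Girard's semantics~\cite{Girard}. Cartesian closed categories of
ultrametric and of injective metric spaces are studied in~\cite{DHLP}; there,
primitives are assumed to be non-expansive. Our geometric ideas come from
complex analysis. The two distances we compare are modelled on those of
Carath\'eodory and Kobayashi~\cite{JP}, which are the extreme members of
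Harris's Schwarz--Pick systems~\cite{Harris}. Lempert~\cite{Lempert} proved
that they agree on convex domains of $\CC^m$, and Dineen, Timoney and
Vigu\'e~\cite{DTV} extended this to infinite dimension. Those theorems concern
arbitrary holomorphic maps. Our main task is to show that both sides of the
equality are realised by \emph{programs}, at every type.

\section{A Recursive $\lambda$-Calculus with Analytic Primitives}

We use a version of PCF~\cite{Plotkin} whose numbers are complex. Programs
over the reals form a fragment of it.

\paragraph*{Terms and Types}
Types and terms are given by
\begin{align*}
\tau&::=\num\mid 1\mid\tau\times\tau\mid\tau\to\tau,\\
M,N,P&::=x\mid z\mid f(M_1,\dots,M_n)\mid\lambda x.M\mid MN\mid\langle\rangle
\mid\langle M,N\rangle\mid\pi_iM\\
&\qquad\mid\mathtt{iflz}\ M\ \mathtt{then}\ N\ \mathtt{else}\ P\mid\mathtt{fix}\ M,
\end{align*}
with the usual typing rules. Here $z\in\CC$, and $f$ ranges over a set
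$\mathcal F$ of primitives. Each primitive is holomorphic on an open set
$U_f\subseteq\CC^n$ and commutes with complex conjugation. Every real analytic
function has an extension of this kind. We assume that $\mathcal F$ contains
addition, multiplication and $z\mapsto1/z$. A \emph{program} is a closed
well-typed term. It is \emph{real} if all its constants are real.

\paragraph*{Call-by-Name Semantics}
Evaluation is call-by-name. A primitive $f$ evaluates its arguments, and is
stuck outside $U_f$. A conditional takes its first branch if the guard has
negative real part, takes the second if the real part is positive, and is stuck
otherwise. We identify a convergent program of type $\num$ with its value.

The Scott model over the flat domain $\CC_\bot$ is adequate, by the standard
argument~\cite{Plotkin}. We write $M\sqsubseteq N$ for the order between
denotations. Thus we may reason up to $\beta\eta$, and if $M\sqsubseteq N$ and
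$CM$ converges to $z$, then so does $CN$.

\begin{lemma}\label{lem:hol}
Let $x_1:\num,\dots,x_n:\num\vdash M:\num$. The set of $z\in\CC^n$ for which
$M\{z/x\}$ converges is open, and the value is a holomorphic function of $z$
on this set.
\end{lemma}
\begin{proof}
Suppose that $M\{z^0/x\}$ converges. Repeat its reduction with germs of
holomorphic functions at $z^0$ in place of constants, starting with the $i$-th
coordinate function for $x_i$. A primitive step composes germs, which is
possible because $U_f$ is open. A conditional step inspects the sign of a real
part that is nonzero at $z^0$, and this sign is constant near $z^0$. There are
finitely many steps, so they are all valid on one neighbourhood of $z^0$.
\end{proof}

\paragraph*{Pointwise Operations}
At every type we define $0$, $M+N$ and $tM$ (for $t:\num$) pointwise. For
example, $M+N=\lambda x.Mx+Nx$ at function types. We write
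\[
[M,N]_t=(1-t)M+tN.
\]
Since arithmetic is strict, $[M,N]_0\sqsubseteq M$ and $[M,N]_1\sqsubseteq N$.

\paragraph*{The Hyperbolic Metric}
Let $D_r=\{z:|z|<r\}$ and $\DD=D_1$. The hyperbolic distance on $\DD$ is
\[
\rho(z,w)=\artanh\frac{|z-w|}{|1-\bar zw|}.
\]
It is the length metric of $|dz|/(1-|z|^2)$. An affine change of coordinates
gives a metric $\rho_D$ on every open disc $D$. If $D$ has radius $R$, then
$|z-w|\le R\,\rho_D(z,w)$. By the Schwarz--Pick lemma, holomorphic maps between
discs are non-expansive. Conversely, if $\rho(z',w')\le\rho(z,w)$, then some
fractional linear map $\DD\to\DD$ sends $z$ to $z'$ and $w$ to $w'$. Such maps
are programs.

\section{Making Context Distance Non-Trivial}\label{sec:ranges}

Some restriction on contexts is unavoidable, since $\lambda x.Kx$ magnifies
errors by any factor $K$. Real ranges are not enough. A polynomial can map
$(-1,1)$ into itself while sending two nearby points almost to opposite ends.
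We therefore use complex ranges.

An \emph{elimination} for $\tau$ is a context $T$ of type $\num$, built from a
hole of type $\tau$ by projections and by applications to programs.

\begin{definition}[Specifications and Range Types]
A \emph{specification} $\sigma$ for $\tau$ is a set of pairs $(T,D)$, called
\emph{tests}, where $T$ is an elimination for $\tau$ and $D$ is an open disc
with real centre. A program $M$ \emph{satisfies} $\sigma$, written
$M\sat\sigma$, if $T[M]$ converges to a point of $D$ for every test $(T,D)$.
We write $D$ for the specification $\{([\cdot],D)\}$, and $1$ for the empty
specification of the unit type. We also put
\begin{align*}
\sigma_1\times\sigma_2&=\{(T[\pi_i[\cdot]],D)\mid i\in\{1,2\},\ (T,D)\in\sigma_i\},\\
\sigma_1\to\sigma_2&=\{(T[[\cdot]V],D)\mid V\sat\sigma_1,\ (T,D)\in\sigma_2\},\\
\nat\to\sigma&=\{(T[[\cdot]n],D)\mid n\in\mathbb N,\ (T,D)\in\sigma\}.
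\end{align*}
\emph{Range types} are the specifications generated from discs and $1$ by these
three operations.
\end{definition}

Range types are unary logical relations: $C\sat\sigma_1\to\sigma_2$ means that
$V\sat\sigma_1$ implies $CV\sat\sigma_2$. They do not count uses. For instance,
the diagonal satisfies $\sigma\to\sigma\times\sigma$, and the iterator
$\lambda f.\lambda x.\lambda n.f^nx$ satisfies
$(\sigma\to\sigma)\to\sigma\to\nat\to\sigma$. They do require conditionals to
be stable. A program satisfying $\DD\to\DD$ cannot branch on the sign of its
input, since it would be stuck on the imaginary axis.

\begin{definition}[Distances]
For $M,N\sat\sigma$, the \emph{applicative distance} and the \emph{context
distance} are the following elements of $[0,\infty]$:
\[
a_\sigma(M,N)=\sup_{(T,D)\in\sigma}\rho_D(T[M],T[N]),\qquad\qquad
c_\sigma(M,N)=\sup_{C\sat\sigma\to\DD}\rho(CM,CN).
\]
We write $M\approx N$ when $a_\sigma(M,N)=0$, that is, when $M$ and $N$ agree
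on all tests of $\sigma$.
\end{definition}

\begin{lemma}\label{lem:basic}
For every specification $\sigma$, the function $c_\sigma$ is a pseudometric
and $a_\sigma\le c_\sigma$. Moreover:
\begin{enumerate}
\item if $C\sat\sigma\to\sigma'$, then $c_{\sigma'}(CM,CN)\le c_\sigma(M,N)$;
\item $c_D=\rho_D$ for every disc $D$;
\item $c_\sigma(M,N)=0$ if and only if $M\approx N$. In particular, programs
  satisfying $\sigma\to\sigma'$ preserve $\approx$.
\end{enumerate}
\end{lemma}
\begin{proof}
A supremum of pseudometrics is a pseudometric. A test followed by an affine
map is a context, so $a_\sigma\le c_\sigma$. Contexts compose, which gives~(1).
Lemma~\ref{lem:hol} and the Schwarz--Pick lemma give~(2).

For~(3), let $M\approx N$ and $C\sat\sigma\to\DD$. Then $[M,N]_t\sat\sigma$ for
all $t\in\CC$. So $h(t)=C[M,N]_t$ is a bounded entire function, hence constant.
Since $[M,N]_0\sqsubseteq M$ and $[M,N]_1\sqsubseteq N$, we get
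$CM=h(0)=h(1)=CN$.
\end{proof}

\subsection{A Metric Context Lemma}

Milner's context lemma~\cite{Milner} says that applicative tests determine
context equivalence. Its usual proof replaces one use of the program at a time,
so a quantitative version of that proof would pay for each use. Here the number
of uses plays no role.

\begin{theorem}[Metric Context Lemma]\label{thm:context}
For every specification $\sigma$ and all $M,N\sat\sigma$,
\[
a_\sigma(M,N)\le c_\sigma(M,N)\le e^{2a_\sigma(M,N)}-1.
\]
\end{theorem}
\begin{proof}
Let $a=a_\sigma(M,N)$. By Lemma~\ref{lem:basic} we may assume $0<a<\infty$. Put
$\kappa=\tanh a$. We claim that $[M,N]_t\sat\sigma$ whenever
$|t|+|1-t|<1/\kappa$.

Fix a test. After an affine change of coordinates its disc is $\DD$. Let $z,w$
be the values of $M,N$ on it, and suppose that $p=(1-t)z+tw$ is not in $\DD$.
Then $z\ne w$. The point $q=p/|p|$ is the projection of $p$ on the closed disc,
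so it is at least as close as $p$ to both $z$ and $w$. Hence
\[
|1-\bar zw|\le|1-\bar zq|+|z|\,|q-w|\le|q-z|+|q-w|
\le(|t|+|1-t|)\,|z-w|<|z-w|/\kappa .
\]
This contradicts $\rho(z,w)\le a$, and the claim follows.

Let $C\sat\sigma\to\DD$ and $r=(1-\kappa)/2\kappa$. By the claim and
Lemma~\ref{lem:hol}, $h(t)=C[M,N]_t$ maps the disc of radius $r$ around any
$s\in[0,1]$ holomorphically into $\DD$. The Schwarz--Pick lemma gives
$|h'(s)|/(1-|h(s)|^2)\le1/r$. Integrating over $[0,1]$, we get
$\rho(CM,CN)\le 2\kappa/(1-\kappa)=e^{2a}-1$.
\end{proof}

The upper bound is $2a+O(a^2)$. The factor $2$ is familiar from estimates for
invariant metrics on convex domains~\cite{JP}, and it cannot be improved.

\begin{example}
Let $\sigma=\DD\to\DD$, $M=\lambda x.sx$ and $N=\lambda x.sx+\varepsilon$, with
$0<s<1$ and $0<\varepsilon<1-s$. Then
$\tanh a_\sigma(M,N)\le\varepsilon/(1-s^2-s\varepsilon)$. The contexts
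$\lambda f.f^n0$ show that $\tanh c_\sigma(M,N)\ge\varepsilon/(1-s)$. As
$\varepsilon\to0$, the lower limit of $c_\sigma/a_\sigma$ is at least $1+s$.
\end{example}

\subsection{The Running Example, Revisited}

Let $0<r\le1$ and $\sigma_r=D_r\to D_{2r}$. On $D_r$ we have
$|\sin z-z|\le0.18\,r^3$ and $|\sin z|\le1.18\,r$. So $\lsin$ and $\lid$
satisfy $\sigma_r$, and
\[
\tanh a_{\sigma_r}(\lsin,\lid)\le\frac{2r\cdot0.18\,r^3}{4r^2-1.18\,r^2}\le0.13\,r^2 .
\]
Theorem~\ref{thm:context} gives $c_{\sigma_r}(\lsin,\lid)\le r^2/3$. Therefore
\[
|C\lsin-C\lid|\le Rr^2/3\qquad\text{for every } C\sat\sigma_r\to D_R .
\]
For example, let $|b|<r$ and let $Cf$ iterate $x\mapsto(fx+b)/3$ starting from
$0$. Then $C\sat\sigma_r\to D_r$, so the error is at most $r^3/3$ for any number
of iterations. The context $\lambda f.f(fb)$ of~\cite{DGY} uses its argument on
two ranges. For $|b|<r\le1/2$ it satisfies $(\sigma_r\cup\sigma_{2r})\to D_{4r}$,
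and the same calculation bounds the error by $16r^3/3$.

Does every context satisfy a useful specification? In the total fragment it
does. The following is an analogue of the finite difference theorem
of~\cite{DGY}, and its proof uses Howard's majorants~\cite{Howard}.

\begin{proposition}\label{prop:every}
Let $C:\tau\to\num$ and $M,N:\tau$ be programs without $\mathtt{fix}$ or
conditionals, whose primitives are entire. There are $\sigma$ and $R$ such that
$C\sat\sigma\to D_R$, every test of $\sigma$ has the form $(T,D_r)$, and
$T[M],T[N]\in D_{r/2}$ for each such test. In particular
$c_\sigma(M,N)<\infty$.
\end{proposition}
\begin{proof}
Consider the full type hierarchy over $[0,\infty)$. Let $\lhd$ be the logical
relation between programs and this hierarchy for which $X\lhd r$ holds at
$\num$ when $X$ converges and $|X|\le r$. Interpret each constant by its modulus
and each primitive by its maximum modulus on closed polydiscs. Induction on
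terms gives $X\lhd X^*$, where $X^*$ is the interpretation of a program $X$ of
the fragment.

Put $m=M^*+N^*+1$, pointwise. Let $\sigma$ contain $(T,D_r)$ whenever $T$ has
arguments $V_i\lhd v_i$ and $r$ is the result of the same elimination, with
arguments $v_i$, on $2m$. Then $T[M],T[N]\in D_{r/2}$. If $X\sat\sigma$, then
$X\lhd2m$, and so $|CX|\le C^*(2m)$. Take $R=C^*(2m)+1$.
\end{proof}

\section{Full Abstraction through Interpolation}\label{sec:fa}

The context lemma locates $c_\sigma$ only approximately. It does not give the
law $c(MV,NW)\le\max\{c(M,N),c(V,W)\}$, and a loss at each application would
accumulate along a derivation. We now determine $c_\sigma$ exactly.

In this section and the next, $\sigma$ is a range type. A real affine change of
coordinates at each disc, lifted through the type, gives mutually inverse
programs between $\sigma$ and the range type in which every disc is $\DD$. They
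preserve both distances. \emph{We therefore assume that all discs are $\DD$},
and write $T$ for the test $(T,\DD)$. All definitions transfer back along these
programs.

Call a program $X$ \emph{bounded} for $\sigma$ if $T[X]$ converges for every
test $T$ and $\nrm X=\sup_T|T[X]|$ is finite. This is a seminorm for the
pointwise operations, and
\[
\nrm X<1\ \Longrightarrow\ X\sat\sigma\ \Longrightarrow\ \nrm X\le1 .
\]

\begin{lemma}\label{lem:cauchy}
Let $Y$ be bounded for $\sigma_1\to\sigma_2$, and let $U,U'$ be bounded for
$\sigma_1$ with $\nrm U,\nrm{U'}\le s<1$. Then
$\nrm{YU-YU'}\le\nrm Y\,\nrm{U-U'}/(1-s)$.
\end{lemma}
\begin{proof}
Let $T$ be a test of $\sigma_2$. If the distance from $t$ to $[0,1]$ is less
than $(1-s)/\nrm{U-U'}$, then $\nrm{[U,U']_t}<1$. For such $t$, the function
$t\mapsto T[Y[U,U']_t]$ is holomorphic and bounded by $\nrm Y$. Apply Cauchy's
estimate to its derivative on $[0,1]$.
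\end{proof}

\subsection{Damping and Interpolants}

For a variable $\theta:\num$, we define a \emph{damping} term $S_\theta$ at each
range type. It acts componentwise on products and trivially on $1$, and
\[
S_\theta^{\DD}x=\theta x,\qquad
S_\theta^{\sigma_1\to\sigma_2}f=\lambda x.S_\theta(f(S_\theta x)),\qquad
S_\theta^{\nat\to\sigma}f=\lambda n.\theta^n\,S_\theta(fn).
\]
The power $\theta^n$ is computed by recursion, comparing $n$ with $1/2$.

\begin{lemma}\label{lem:damp}
Let $|\theta|,|\eta|\le1$.
\begin{enumerate}
\item For each test $T$ there are a test $T'$ and an integer $e\ge1$ with
  $T[S_\theta X]=\theta^e\,T'[X]$ for all $X$. Hence
  $S_\theta\sat\sigma\to\sigma$. On bounded programs, $S_\theta$ is linear up
  to agreement on tests, and $\nrm{S_\theta X}\le|\theta|\,\nrm X$.
\item If $M\sat\sigma$, then $S_1M\approx M$ and
  $S_\theta(S_\eta M)\approx S_{\theta\eta}M$.
\end{enumerate}
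\end{lemma}
\begin{proof}
Both parts are by induction on $\sigma$. Discs and products are immediate. At
$\sigma_1\to\sigma_2$, a test is $T_2[[\cdot]V]$ with $V\sat\sigma_1$. We have
$T_2[S_\theta(X(S_\theta V))]=\theta^eT_2'[X(S_\theta V)]$ and
$S_\theta V\sat\sigma_1$, which gives~(1). Part~(2) follows by applying the
induction hypothesis on both sides of $M$, since $M$ preserves $\approx$. At
$\nat\to\sigma'$, the exponent $e$ increases by $n$, and~(2) follows from the
induction hypothesis and linearity.
\end{proof}

\begin{definition}[Interpolation Distance]
Let $M,N\sat\sigma$ and $0<\delta<\infty$. A \emph{$\delta$-interpolant} from
$M$ to $N$ is a program $P\sat\DD\to\sigma$ with $P\,0\approx M$ and
$P(\tanh\delta)\approx N$. The \emph{interpolation distance} is
\[
d_\sigma(M,N)=\inf\{\delta\mid\text{for all }\theta\in(0,1)\text{ there is a
$\delta$-interpolant from $S_\theta M$ to $S_\theta N$}\}.
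\]
\end{definition}

An interpolant is a single program with one numerical parameter, and its
correctness is a unary property. It witnesses that two programs are close,
whereas a context witnesses that they are far apart. We shall prove that there
is no gap between the two kinds of witness. Damping only matters for programs
that touch the boundary of their ranges (Corollary~\ref{cor:interior}).

\subsection{A Finite Approximation Lemma}

The key fact is that, after damping, every range type is almost
finite-dimensional, and that simple programs pass to and from the coordinates.
Call a program \emph{elementary} if it is real, has no $\mathtt{fix}$, and uses
only the primitives $+$ and $\times$. A \emph{probe} for $\sigma$ is an
elementary program $L=\lambda x.\sum_i\gamma_iT_i[x]$, where the sum is finite
and the $T_i$ are tests of $\sigma$. With $|L|=\sum_i|\gamma_i|$, we have
$|LX|\le|L|\,\nrm X$.

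\begin{lemma}\label{lem:finite}
For every range type $\sigma$, $\theta\in(0,1)$ and $\varepsilon>0$, there are
probes $L_1,\dots,L_m$ and bounded elementary programs $E_1,\dots,E_m$ such
that
\[
\Bigl\lVert S_\theta X-\sum_j(L_jX)\,E_j\Bigr\rVert\le\varepsilon\nrm X
\qquad\text{for every bounded }X .
\]
If $\theta$ and $\varepsilon$ are rational, such data with rational constants
can be computed, together with upper bounds for the $\nrm{E_j}$.
\end{lemma}
\begin{proof}
By induction on $\sigma$.
\begin{itemize}
\item Cases $1$, $\DD$ and $\sigma_1\times\sigma_2$. For $1$ take $m=0$. For
$\DD$ take $L_1=\lambda x.x$ and $E_1=\theta$. For a product, join the data of
the two factors, padding the $E_j$ with $0$.

\item Case $\nat\to\sigma'$. Take data $L_j,E_j$ for $\sigma'$, and $n_0$ with
$\theta^{n_0}\le\varepsilon$. For each $n<n_0$ and each $j$, use the probe
$\lambda x.L_j(xn)$ and the program that returns $\theta^nE_j$ on $n$ and $0$ on
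other natural numbers. On arguments $n\ge n_0$, the error is at most
$\theta^n\nrm X$.

\item Case $\sigma_1\to\DD$. We prove a slightly more convenient statement: for
every $\varepsilon'>0$ there are finitely many probes $L_\alpha$ and bounded
elementary programs $E_\alpha$ with
\begin{equation}\label{eq:scalar}
\Bigl|Y(S_\theta V)-\sum_\alpha(L_\alpha Y)(E_\alpha V)\Bigr|\le\varepsilon'\nrm Y
\end{equation}
for all bounded $Y$ and all $V\sat\sigma_1$. We make three approximations.

First, let $s=(1+\theta)/2$ and $0<\eta\le s-\theta$. Take data
$K_1,\dots,K_k$ and $F_1,\dots,F_k$ for $\sigma_1,\theta,\eta$. Write
$KV=(K_iV)_i\in\CC^k$ and $F(z)=\sum_iz_iF_i$. Then
$\nrm{S_\theta V-F(KV)}\le\eta$, and both programs have norm at most $s$. By
Lemma~\ref{lem:cauchy},
\[
|Y(S_\theta V)-Y(F(KV))|\le\eta\nrm Y/(1-s).
\]

Second, put $g(z)=Y(F(z))$. By Lemma~\ref{lem:hol}, $g$ is holomorphic on the
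open set $U=\{z:\nrm{F(z)}<1\}$, where it is bounded by $\nrm Y$. Let
$g_n(z)=\sum_{|\alpha|\le n}\gamma_\alpha z^\alpha$ be its Taylor polynomial
at $0$. If $\nrm{F(z)}\le s$, then $\zeta\mapsto g(\zeta z)$ is holomorphic and
bounded by $\nrm Y$ for $|\zeta|<1/s$. Cauchy's estimates give
\[
|g(z)-g_n(z)|\le s^{n+1}\nrm Y/(1-s).
\]
This applies to $z=KV$.

Third, $U$ contains a polydisc around $0$ that does not depend on $Y$. For a
small real $h>0$, replace $\gamma_\alpha=\partial^\alpha g(0)/\alpha!$ by the
corresponding forward difference quotient of step $h$. By Cauchy's estimates on
the polydisc, the error is at most $Ah\nrm Y$, with $A$ independent of $Y$ and
$h$. The quotient is a real linear combination of the values $Y(F(h\beta))$
with $\beta\in\mathbb N^k$ and $\beta\le\alpha$. Each $F(h\beta)$ is elementary
and has norm less than $1$. So the quotient is $L_\alpha Y$ for a probe
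$L_\alpha$.

Put $E_\alpha=\lambda v.\prod_i(K_iv)^{\alpha_i}$, which is elementary and has
norm at most $\prod_i|K_i|^{\alpha_i}$. Choosing first $\eta$, then $n$, then
$h$, we obtain~\eqref{eq:scalar}.

\item Case $\sigma_1\to\sigma_2$, for any $\sigma_2$. Take data $L'_j,E'_j$ for
$\sigma_2,\theta,\varepsilon/2$. Let $Y_j=\lambda v.L'_j(Xv)$, so that
$\nrm{Y_j}\le|L'_j|\,\nrm X$. For $V\sat\sigma_1$, the program
$S_\theta XV=S_\theta(X(S_\theta V))$ is within $\varepsilon\nrm X/2$ of
$\sum_jY_j(S_\theta V)\,E'_j$. By~\eqref{eq:scalar}, this sum is within
$\varepsilon'\nrm X\sum_j|L'_j|\,\nrm{E'_j}$ of
\[
\sum_{j,\alpha}(L_\alpha Y_j)\,(E_\alpha V)\,E'_j .
\]
Up to $\beta$-conversion and expansion of sums, $X\mapsto L_\alpha Y_j$ is a
probe. The program $\lambda v.(E_\alpha v)E'_j$ is elementary and bounded. It
remains to take $\varepsilon'$ small enough.
\end{itemize}
Every choice above depends only on $\theta$, $\varepsilon$ and explicit upper
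bounds for the data at smaller types. So the construction is effective.
\end{proof}

\subsection{The Main Theorem}

We use the following result of Lempert~\cite{Lempert}; see also~\cite{JP}.

\begin{theorem}[Lempert]\label{thm:lempert}
Let $G\subseteq\CC^m$ be a bounded convex open set and let $x,y\in G$. The
supremum of $\rho(\psi(x),\psi(y))$ over all holomorphic $\psi:G\to\DD$ equals
the infimum of $\artanh u$ over all $u\in[0,1)$ for which some holomorphic
$\varphi:\DD\to G$ has $\varphi(0)=x$ and $\varphi(u)=y$.
\end{theorem}

A \emph{polynomial context} is a program $\lambda x.p(L_1x,\dots,L_mx)$, where
$p$ is a polynomial and the $L_j$ are probes.

\begin{theorem}[Full Abstraction]\label{thm:fa}
For every range type $\sigma$ and all $M,N\sat\sigma$,
\[
c_\sigma(M,N)=d_\sigma(M,N).
\]
The supremum defining $c_\sigma(M,N)$ is unchanged if it is restricted to
polynomial contexts. If $M$ and $N$ are real, it can be restricted to real
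polynomial contexts.
\end{theorem}
\begin{proof}
Let $c'$ be the restricted supremum. Since $c'\le c_\sigma(M,N)$, it suffices to
prove $c_\sigma(M,N)\le d_\sigma(M,N)\le c'$.

\emph{Soundness.} Suppose that $S_\theta M$ and $S_\theta N$ have a
$\delta$-interpolant for each $\theta\in(0,1)$, and let $C\sat\sigma\to\DD$.
Lemma~\ref{lem:basic} gives
\[
\rho(C(S_\theta M),C(S_\theta N))\le\rho(0,\tanh\delta)=\delta .
\]
View $C(S_\theta M)$ as a term with the free variable $\theta$. At $\theta=1$ it
converges to $CM$, because $S_1M\approx M$. By Lemma~\ref{lem:hol}, its value is
continuous at $\theta=1$. The same holds for $N$. Hence $\rho(CM,CN)\le\delta$.

\emph{Completeness.} Let $c'<\delta<\infty$, $u=\tanh\delta$ and
$\theta\in(0,1)$. We construct a $\delta$-interpolant from $S_\theta M$ to
$S_\theta N$. Choose $\varepsilon>0$ with $\theta+\varepsilon(5+4/u)<1$, and
take the data of Lemma~\ref{lem:finite}. Write $LX=(L_jX)_j\in\CC^m$ and
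$E(z)=\sum_jz_jE_j$, and define
\begin{align*}
G&=\{z\in\CC^m:\nrm{E(z)}<\theta+2\varepsilon,\ |z_j|<|L_j|+1\text{ for all }j\},\\
K&=\{z\in\CC^m:\nrm{E(z)}\le\theta+\varepsilon,\ |z_j|\le|L_j|\text{ for all }j\}.
\end{align*}
The set $G$ is bounded, convex, open and closed under multiplication by scalars
of modulus at most $1$. The set $K$ is a compact subset of $G$. If
$X\sat\sigma$, then $LX\in K$. Put $x=LM$ and $y=LN$.

Let $\psi:G\to\DD$ be holomorphic. Its Taylor polynomials $p_n$ at $0$ converge
to it uniformly on $K$, and $\psi(K)$ is a compact subset of $\DD$. So for large
$n$ the context $\lambda v.p_n(Lv)$ has norm less than $1$ at $\sigma\to\DD$.
Letting $n\to\infty$, we get
\begin{equation}\label{eq:cara}
\rho(\psi(x),\psi(y))\le c' .
\end{equation}

When $M$ and $N$ are real and only real contexts are allowed, one more step is
needed for~\eqref{eq:cara}. Conjugating all constants of a program conjugates its
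values. By induction on range types, this operation preserves satisfaction and
permutes tests. As the $E_j$ are real, $G$ is closed under conjugation. Also,
$x$ and $y$ are real. After composing $\psi$ with an automorphism of $\DD$, we
may assume that $\psi(x)=0$ and $\psi(y)\ge0$. Then
$z\mapsto(\psi(z)+\overline{\psi(\bar z)})/2$ maps $G$ into $\DD$, agrees with
$\psi$ at $x$ and $y$, and has real Taylor coefficients. Apply the previous
paragraph to this function.

By~\eqref{eq:cara} and Lempert's theorem, there are $u'<u$ and a holomorphic
$\varphi_0:\DD\to G$ with $\varphi_0(0)=x$ and $\varphi_0(u')=y$. The map
$\varphi(t)=\varphi_0(u't/u)$ is holomorphic near the closed unit disc, takes
values in $G$, and has $\varphi(0)=x$ and $\varphi(u)=y$. Choose a polynomial
map $q:\CC\to\CC^m$ with $\nrm{E(q(t)-\varphi(t))}\le\varepsilon$ for
$|t|\le1$. With $M'=S_\theta M$ and $N'=S_\theta N$, put
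\begin{equation}\label{eq:P}
P=\lambda t.\;E(q(t))+\Bigl(1-\frac tu\Bigr)\bigl(M'-E(q(0))\bigr)
+\frac tu\bigl(N'-E(q(u))\bigr).
\end{equation}
For $t\in\DD$ we have $\nrm{E(q(t))}\le\theta+3\varepsilon$. By
Lemma~\ref{lem:finite}, both $M'-E(q(0))$ and $N'-E(q(u))$ have norm at most
$2\varepsilon$. Hence
\[
\nrm P\le\theta+3\varepsilon+2\varepsilon(1+2/u)<1,
\]
and so $P\sat\DD\to\sigma$. By construction, $P\,0\approx M'$ and
$P\,u\approx N'$.
\end{proof}

\begin{corollary}[Compositionality]\label{cor:max}
For all range types $\sigma,\sigma'$,
\[
c_{\sigma\times\sigma'}(\langle M,M'\rangle,\langle N,N'\rangle)
=\max\{c_\sigma(M,N),\,c_{\sigma'}(M',N')\}.
\]
If $M,N\sat\sigma\to\sigma'$ and $V,W\sat\sigma$, then
\[
c_{\sigma'}(MV,NW)\le\max\{c_{\sigma\to\sigma'}(M,N),\,c_\sigma(V,W)\}.
\]
\end{corollary}
\begin{proof}
The projections give $\ge$ in the first formula. If $\delta$ exceeds the
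maximum, then both damped components have $\delta$-interpolants, and we can pair
them. This gives $\le$. The second formula follows, because application
satisfies $(\sigma\to\sigma')\times\sigma\to\sigma'$.
\end{proof}

The second formula has the shape of a differential logical relation. The
difference between $M$ and $N$ is the function
$(V,\varepsilon)\mapsto\max\{c(M,N),\varepsilon\}$, which is determined by one
number. The self-difference of every program is
$(V,\varepsilon)\mapsto\varepsilon$, so there is nothing to compute.

\section{Strengthening Full Abstraction through Margins}

Could another compositional notion of distance say more than $c_\sigma$ does?
And can $c_\sigma$ be calculated, given that it quantifies over all recursive
contexts? Both questions have sharp answers for programs that stay away from the
boundary of their ranges.

Say that $M\sat\sigma$ has \emph{margin} $\theta\in(0,1)$ if
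$M\approx S_\theta M_0$ for some $M_0\sat\sigma$. Call $M$ \emph{interior} if it
has a margin. At $\DD\to\DD$, for instance, it is enough that $M$ map some
larger disc $D_r$ into some smaller one $D_{r'}$. A program with margin $\theta$
also has every margin in $(\theta,1)$. Since $\lambda t.S_tM_0\sat\DD\to\sigma$,
we have
\begin{equation}\label{eq:margin}
c_\sigma(S_sM_0,S_tM_0)\le\rho(s,t)\qquad(s,t\in\DD).
\end{equation}

\begin{corollary}\label{cor:interior}
If $M$ and $N$ are interior, then $c_\sigma(M,N)$ is finite. It is the infimum
of the $\delta$ for which there is a $\delta$-interpolant from $M$ to $N$.
\end{corollary}
\begin{proof}
Write $M\approx S_\theta M_0$ and $N\approx S_\theta N_0$. Both have norm at most
$\theta$, so finiteness follows from Theorem~\ref{thm:context}. A
$\delta$-interpolant gives $c_\sigma(M,N)\le\delta$ by Lemma~\ref{lem:basic}.

Conversely, let $c_\sigma(M,N)<\delta$. By~\eqref{eq:margin}, for $s>\theta$
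close enough to $\theta$,
\[
c_\sigma(S_sM_0,S_sN_0)\le c_\sigma(M,N)+2\rho(s,\theta)<\delta .
\]
Theorem~\ref{thm:fa} gives a $\delta$-interpolant from
$S_{\theta/s}(S_sM_0)\approx M$ to $S_{\theta/s}(S_sN_0)\approx N$.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
For each range type $\sigma$, let $e_\sigma$ assign an element of $[0,\infty]$
to each pair of $\approx$-classes of programs satisfying $\sigma$. Assume that
$e_\DD=\rho$, and that $e_{\sigma'}(CM,CN)\le e_\sigma(M,N)$ whenever
$C\sat\sigma\to\sigma'$. Then $e_\sigma\ge c_\sigma$, with equality on interior
programs. Equality holds on all programs if
$e_\sigma(M,N)\le\sup_{0<\theta<1}e_\sigma(S_\theta M,S_\theta N)$ always holds.
\end{theorem}
\begin{proof}
Contexts $C\sat\sigma\to\DD$ give $e_\sigma\ge c_\sigma$. A $\delta$-interpolant
from $M$ to $N$ gives $e_\sigma(M,N)\le e_\DD(0,\tanh\delta)=\delta$. So
Corollary~\ref{cor:interior} gives equality on interior programs. For the last
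claim, note that
$e_\sigma(S_\theta M,S_\theta N)=c_\sigma(S_\theta M,S_\theta N)\le c_\sigma(M,N)$.
\end{proof}

The next theorem shows that structured differences cannot improve on the number
either, if their conclusions are to hold for all contexts of a given range type.

\begin{theorem}[One Number Suffices]\label{thm:convert}
Let $M,N\sat\sigma$, and let $M',N'$ be interior programs of $\sigma'$. If
$c_{\sigma'}(M',N')<c_\sigma(M,N)$, then some $C\sat\sigma\to\sigma'$ has
$CM\approx M'$ and $CN\approx N'$. If $c_{\sigma'}(M',N')>c_\sigma(M,N)$, then no
such $C$ exists.
\end{theorem}
\begin{proof}
The second claim is Lemma~\ref{lem:basic}. For the first, choose $\delta$
strictly between the two distances. There is $C_0\sat\sigma\to\DD$ with
$\rho(C_0M,C_0N)>\delta$. Some fractional linear $\ell\sat\DD\to\DD$ sends $C_0M$
to $0$ and $C_0N$ to $\tanh\delta$. Corollary~\ref{cor:interior} gives a
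$\delta$-interpolant $P$ from $M'$ to $N'$. Take $C=\lambda x.P(\ell(C_0x))$.
\end{proof}

We turn to computability. Call a program \emph{computable} if its constants and
primitives are computable in the sense of computable analysis. If such a program
of type $\num$ converges, its value can be computed to any precision: every
guard has nonzero real part, so its sign is eventually found. Below,
``rational'' also covers complex numbers with rational real and imaginary parts.

\begin{lemma}\label{lem:norm}
Given $\sigma$, a rational $\theta\in(0,1)$, a computable bounded program $X$
and a rational $b\ge\nrm X$, one can compute $\nrm{S_\theta X}$ to any
precision.
\end{lemma}
\begin{proof}
By induction on $\sigma$. The cases of $1$, $\DD$ and products are clear. At
$\nat\to\sigma'$, the argument $n$ contributes at most $\theta^nb$, so finitely
many arguments suffice.

At $\sigma_1\to\sigma_2$, the norm is the supremum of
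$\Phi(V)=\nrm{S_\theta(X(S_\theta V))}$ over $V\sat\sigma_1$. For computable $V$,
the induction hypothesis computes $\Phi(V)$. By Lemma~\ref{lem:cauchy},
\[
|\Phi(V)-\Phi(W)|\le b\,\nrm{S_\theta V-S_\theta W}/(1-\theta).
\]
So it suffices to compute a finite set of programs $W\sat\sigma_1$ such that
every $S_\theta V$ is close to some $S_\theta W$.

Take a rational $s<1$ near $1$, put $\varepsilon=(1-s)/2$, and apply
Lemma~\ref{lem:finite} to $\sigma_1,s,\varepsilon$. As $|L_jV|\le|L_j|$, we can
compute a finite rational grid such that each $V\sat\sigma_1$ has a grid point
$z$ with $\nrm{E(z)-S_sV}\le2\varepsilon$. For that $z$ we have $\nrm{E(z)}\le1$,
so $W_z=S_sE(z)$ has norm at most $s$. By the induction hypothesis, we can select
a set of grid points that contains all $z$ with $\nrm{W_z}\le s$, and contains
only points with $\nrm{W_z}<1$. Finally, Lemma~\ref{lem:cauchy} applied to
$\lambda t.S_tV$ gives
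\[
\nrm{S_\theta V-S_\theta W_z}\le\nrm{S_\theta V-S_{\theta s^2}V}+2\varepsilon
\le\frac{1-s^2}{1-\theta}+2\varepsilon ,
\]
which tends to $0$ as $s\to1$.
\end{proof}

\begin{theorem}[Computability]\label{thm:compute}
There is an algorithm which, given a range type $\sigma$, a rational
$\theta\in(0,1)$ and computable programs $M,N$ that have margin $\theta$ in
$\sigma$, computes $c_\sigma(M,N)$ to any precision.
\end{theorem}
\begin{proof}
We enumerate lower and upper bounds that converge to the finite number
$c_\sigma(M,N)$. In both enumerations, $L,E$ range over the data computed by
Lemma~\ref{lem:finite} for all rational parameters, and $s$ ranges over the
rationals in $(0,1)$. Rational parameters suffice in the proofs of
Theorem~\ref{thm:fa} and Corollary~\ref{cor:interior}.

\emph{Lower bounds.} For each rational polynomial $p$, the program
$C=\lambda x.p(Lx)$ is bounded for $\sigma\to\DD$, with an explicit bound. By
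Lemma~\ref{lem:norm}, the condition $\nrm{S_sC}<1$ is semidecidable. When it
holds, $\rho(S_sCM,S_sCN)$ is a lower bound. The contexts in the proof of
Theorem~\ref{thm:fa} have norm less than $1$, and they keep this property under a
small rational perturbation of $p$. For them, $S_sCM\to CM$ and $S_sCN\to CN$ as
$s\to1$. So the supremum of these lower bounds is $c_\sigma(M,N)$.

\emph{Upper bounds.} For each rational $u\in(0,s)$ and rational polynomial map
$q$, let $P$ be given by~\eqref{eq:P} with $M'=M$ and $N'=N$. It is bounded for
$\DD\to\sigma$, with an explicit bound. Suppose that $\nrm{S_sP}<1$, which is
again semidecidable. Then $S_sP=\lambda t.S_s(P(st))$ sends $0$ and $u/s$ to
$S_sM$ and $S_sN$, up to $\approx$. By~\eqref{eq:margin},
\[
c_\sigma(M,N)\le\artanh(u/s)+2\rho(s\theta,\theta).
\]
Conversely, suppose that $c_\sigma(M,N)<\artanh u$. The proofs of
Theorem~\ref{thm:fa} and Corollary~\ref{cor:interior} give a $P$ of this form
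with $\nrm P<1$, and $q$ can be perturbed to be rational. The condition then
holds for every $s$, and the resulting bounds tend to $\artanh u$ as $s\to1$.
\end{proof}

\section{Analyticity Is Necessary}

The definitions of Section~\ref{sec:ranges} make sense for arbitrary primitives.
One may hope that ranges still control errors when primitives are, say, smooth
or Lipschitz. They do not. We use Rudin's converse of the maximum modulus
principle~\cite[Theorem~12.13]{Rudin}.

\begin{theorem}[Rudin]
Let $\mathcal A$ be a vector space of continuous complex functions on the closed
unit disc, which contains $1$ and is closed under multiplication by $z$. If
every member of $\mathcal A$ attains its maximum modulus on the unit circle, then
every member is holomorphic in $\DD$.
\end{theorem}

\begin{theorem}\label{thm:necessary}
Add to $\mathcal F$ a continuous function, defined on an open subset of $\CC^n$,
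that is not holomorphic. In the extended calculus, $c_\sigma(M,N)=\infty$ for
every specification $\sigma$ and all $M,N\sat\sigma$ with $M\not\approx N$.
\end{theorem}
\begin{proof}
The triangle inequality and Lemma~\ref{lem:basic}(1) do not depend on the
primitives, so they still hold.

A continuous function that is holomorphic in each variable separately is
holomorphic. So, by fixing all arguments but one and changing coordinates, we
get a definable function $g$ that is continuous on the closed unit disc and not
holomorphic in $\DD$. Apply Rudin's theorem to the polynomials in $z$ and $g$.
It gives a definable $h$ whose maximum modulus on the closed disc is $1$, is
attained at some $z_0\in\DD$, and is not attained on the circle. Choose
$w_0\in\DD$ with $|h(w_0)|<1$. For $0<s<1$ we have $sh\sat\DD\to\DD$, and
$\rho(sh(z_0),sh(w_0))\to\infty$ as $s\to1$. Hence $c_\DD(z_0,w_0)=\infty$.

Now let $z\ne w$ be any points of $\DD$. Join $z_0$ to $w_0$ by a finite chain
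whose $k$ steps have hyperbolic length at most $\rho(z,w)$. Each step is the
image of $(z,w)$ under a fractional linear program satisfying $\DD\to\DD$. So
$c_\DD(z_0,w_0)\le k\,c_\DD(z,w)$, and $c_\DD(z,w)=\infty$. Finally, if
$M\not\approx N$, a test followed by an affine map sends $M$ and $N$ to distinct
points of $\DD$.
\end{proof}

\section{A Categorical Perspective}

The category $\mathbf{Met}$ of metric spaces (with distances in $[0,\infty]$) and
non-expansive maps is not cartesian closed. This is one of the original reasons
for generalising the notion of a metric~\cite{DGY,Pistone}. Our results show that
ordinary metrics can be kept if one selects the maps.

Let $\mathbf{Rng}$ have range types as objects. Its arrows from $\sigma$ to
$\sigma'$ are the $\approx$-classes of programs satisfying $\sigma\to\sigma'$.
Let $|\sigma|$ be the set of $\approx$-classes of programs satisfying $\sigma$.

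\begin{corollary}
The category $\mathbf{Rng}$ is cartesian closed. The assignment
$\sigma\mapsto(|\sigma|,c_\sigma)$ is a faithful functor
$\mathbf{Rng}\to\mathbf{Met}$ that preserves finite products.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}, composition is well defined, each
$(|\sigma|,c_\sigma)$ is a metric space, and arrows act as non-expansive maps. The
terms for pairing, projections, currying and application satisfy the expected
range types. They obey the equations of a cartesian closed category by
$\beta\eta$. Two arrows that agree on $|\sigma|$ agree on all tests, so the
functor is faithful. Products in $\mathbf{Met}$ carry the maximum metric, so they
are preserved by Corollary~\ref{cor:max}.
\end{proof}

The Euclidean metric is a base case of this structure. The map $\tanh$ sends the
strip $|\mathrm{Im}\,z|<\pi/4$ conformally onto $\DD$. If it and its inverse are
primitives, the strip can therefore serve as a range isomorphic to $\DD$. Its
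real points form the whole real line, and $\rho(\tanh x,\tanh y)=|x-y|$.

\section{Conclusion}

We have shown that, for analytic programs, copying is no obstacle to numerical
program distances. Once contexts are required to respect complex ranges, context
distance is a non-trivial and compositional metric at every range type, and it
coincides with an interpolation distance. On interior programs it is unique,
computable, and complete as a description of what contexts can do. This gives an
abstraction of differences of the kind sought in~\cite{DGY}. It does not conflict
with the negative result of~\cite{DHP26}, which concerns function-valued
differences and unrestricted contexts.

The relational analysis of a context has been replaced by a unary one. That
analysis must still be carried out, and with full recursion it is undecidable in
general. Two further limits suggest directions for future work.
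\begin{itemize}
\item The first concerns \emph{specifications}. The context lemma holds for all
  of them, but we have proved exact full abstraction only for range types. It
  would be useful to extend it to specifications which combine several ranges,
  such as those of Proposition~\ref{prop:every}.
\item The second concerns \emph{effects and branching}. We do not treat
  probabilistic choice, or conditionals whose guard changes sign within a range.
  Since probabilistic programs denote power series even when they
  branch~\cite{Ehrhard}, a similar theory may exist for them.
\end{itemize}

\end{document}
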